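# A Weyl law for Bergman–Toeplitz operators without pseudoconvexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pushnitski found the singular value asymptotics of Toeplitz operators on the Bergman space of the disc whose symbols decay like a power at the boundary. We prove such a law in every dimension, for measurable symbols with regularly varying decay. It holds on the Bergman space of every bounded pseudoconvex $C^{1,1}$ domain, and on the Bergman spaces with weight $\operatorname{dist}(z,\partial\Omega)^\alpha$, $\alpha>0$, of *every* bounded $C^{1,1}$ domain. The constant is an integral against the Levi determinant over the part of the boundary across which holomorphic functions do not all extend. In the plane we also treat all bounded simply connected domains.

## 1. Introduction

Let $\Omega\subset\mathbb C^n$ be a bounded domain, $\delta(z)=\operatorname{dist}(z,\partial\Omega)$ and $\alpha\ge0$. Let $A^2_\alpha$ be the space of holomorphic functions in $L^2(\Omega,\delta^\alpha dV)$, and let $K_z$ be its reproducing kernel at $z$. The Toeplitz operator $T_\varphi$ is defined by
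$$\langle T_\varphi f_1,f_2\rangle=\int_\Omega\varphi f_1\overline{f_2}\,\delta^\alpha dV .$$
Its singular values are denoted by $s_1\ge s_2\ge\dots$.

### Previous results

Let $\Omega=\mathbb D$, $\alpha=0$ and $\gamma>0$. Suppose that $(1-r)^{-\gamma}\varphi(re^{i\theta})\to g(e^{i\theta})$ uniformly, with $g$ continuous or Riemann integrable. Pushnitski [P] proved that
$$\lim_{k\to\infty}k^\gamma s_k(T_\varphi)=\Gamma(\gamma+1)\Big(\int_0^{2\pi}|g|^{1/\gamma}\frac{d\theta}{4\pi}\Big)^\gamma. \tag{1}$$

The closest other results I know are the following.

- Koïta, Kupin, Naboko and Touré [KKNT] treated $\varphi=g(e^{i\theta})(1+\log\frac1{1-r})^{-\beta}$ on the disc, with $g$ piecewise continuous. They obtained $s_k\sim\|g\|_\infty(\log k)^{-\beta}$.
- El-Fallah and El Ibbaoui [EE] obtained the order of magnitude of $s_k$ for large classes of positive symbols in one variable. Pushnitski's method was combined with maximal functions in [BEMN] to obtain asymptotics for Hankel operators.
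- On $C^\infty$ strictly pseudoconvex domains, Boutet de Monvel and Guillemin [BG] proved a Weyl law for elliptic Toeplitz operators with smooth symbols. Related Dixmier trace formulas are in [EGZ, EZ].

### Results

Let $\partial\Omega$ be of class $C^{1,1}$, with surface measure $\sigma$ and inner unit normal $\nu$. Put $\zeta_t=\zeta+t\nu(\zeta)$.

*Adapted coordinates* at $\zeta\in\partial\Omega$ are unitary coordinates $z=(z',x_n+iy_n)$ centred at $\zeta$ in which $\nu(\zeta)=(0,i)$. Locally $\Omega=\{y_n>q(z',x_n)\}$. By Rademacher's theorem, for almost every $\zeta$ there is a real quadratic form $Q$ such that
$$q=Q+o(|z'|^2+x_n^2),\qquad Q(z',0)=H(z')+\operatorname{Re}S(z'). \tag{2}$$
Here $H$ is Hermitian (the Levi form) and $S$ is a holomorphic quadratic form. Put $\ell(\zeta)=\det H$ if $H$ is positive definite, and $\ell(\zeta)=0$ otherwise. If $n=1$, put $\ell=1$.

Define a closed set $E\subset\partial\Omega$ as follows: $\zeta\notin E$ if there is a ball $B$ centred at $\zeta$ such that $f|_{\Omega\cap B}$ extends holomorphically to $B$ for every $f\in\mathcal O(\Omega)$. Put
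$$d\mu=\frac{\ell\,\mathbf 1_E}{4n\pi^n}\,d\sigma .$$
Let $E^\circ$ be the interior of $E$ in $\partial\Omega$. We assume
$$\alpha>0\qquad\text{or}\qquad\mu(E\setminus E^\circ)=0. \tag{$*$}$$
If $\Omega$ is pseudoconvex, then $E=\partial\Omega$, so $(*)$ holds for all $\alpha\ge0$.

Let $\omega$ be a positive continuous function on $(0,\infty)$ with $\omega(0+)=0$, regularly varying of index $\gamma\ge0$. This means that $\omega(th)/\omega(h)\to t^\gamma$ as $h\to0$, for each $t>0$.

**Theorem 1.** *Let $\Omega\subset\mathbb C^n$ be a bounded $C^{1,1}$ domain and assume $(*)$. Let $\varphi$ be a locally integrable Borel function such that $\varphi(\zeta_t)/\omega(t)\to g(\zeta)$ in $\sigma$-measure as $t\to0$. Assume one of the following.*

*(a) $\gamma>0$ and $|\varphi|\le C\omega(\delta)$.*

*(b) $\omega(t)=t^\gamma$ with $\gamma>0$, and $|\varphi(\zeta_t)|\le G(\zeta)t^\gamma$ for small $t$. Here $G\in L^{n/\gamma}(\sigma)$ if $\gamma<n$, $G\in L\log L(\sigma)$ if $\gamma=n$, and $G\in L^1(\sigma)$ if $\gamma>n$.*

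*(c) $\gamma=0$, $\omega$ is nondecreasing, $|\varphi|\le C\omega(\delta)$, and $\limsup_{z\to\partial\Omega}|\varphi|/\omega(\delta)\le\|g\|_{L^\infty(\mu)}$.*

*Then $T_\varphi$ is compact and, with the convention $n/0=\infty$,*
$$\boxed{\ \lim_{k\to\infty}\frac{s_k(T_\varphi)}{\omega(k^{-1/n})}=\frac{\Gamma(\alpha+\gamma+1)}{\Gamma(\alpha+1)}\,\|g\|_{L^{n/\gamma}(\mu)}.\ }$$
*In cases (a) and (b), if $\varphi$ is real, the same formula holds for the positive eigenvalues with $g_+$ in place of $g$, and for the moduli of the negative eigenvalues with $g_-$. Finite eigenvalue sequences are completed by zeros.*

The main step in the proof also gives the following.

**Theorem 2.** *If $\Omega$ is a bounded $C^{1,1}$ domain and $(*)$ holds, then for almost every $\zeta\in\partial\Omega$,*
$$\lim_{t\to0}t^{n+1+\alpha}\|K_{\zeta_t}\|^2=\frac{\Gamma(n+1+\alpha)}{4\pi^n\Gamma(\alpha+1)}\,\ell(\zeta)\mathbf 1_E(\zeta).$$

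For simply connected planar domains no boundary regularity is needed.

**Theorem 3.** *Let $f$ map $\mathbb D$ conformally onto a bounded domain $\Omega\subset\mathbb C$. Let $\alpha=0$, $\gamma>0$, and $L=\sup_{r<1}\int_0^{2\pi}|f'(re^{i\theta})|\,d\theta\in(0,\infty]$. Then*
$$\lim_{k\to\infty}k^\gamma s_k(T_{\delta^\gamma})=\Gamma(\gamma+1)(L/4\pi)^\gamma .$$
*If $L<\infty$ and $a\in C(\overline\Omega)$, then*
$$\lim_{k\to\infty}k^\gamma s_k(T_{a\delta^\gamma})=\Gamma(\gamma+1)\Big(\int_0^{2\pi}|a\circ f|^{1/\gamma}|f'|\frac{d\theta}{4\pi}\Big)^\gamma .$$

For a Jordan domain, $L$ is the length of the boundary. So $s_k(T_{\delta^\gamma})=O(k^{-\gamma})$ exactly when the boundary is rectifiable.

### What is new

On the disc, $d\mu=d\theta/4\pi$. Thus Theorem 1 contains (1) and the formula of [KKNT], and it replaces uniform convergence by convergence in measure.

The main gain is in the domain. To my knowledge, the law was not known on general weakly pseudoconvex domains or on general non-pseudoconvex domains, even for smooth boundary and $\varphi=\delta^\gamma$. No finite type assumption is made.

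The constant is not locally determined. Let $n\geq2$, and let $\Omega$ be a ball with a smooth compact set removed. By Hartogs' theorem $E$ is the outer sphere, although the inner boundary may have strictly pseudoconvex points.

The measure $\mu$ is never zero. Boundary points with a supporting real hyperplane lie in $E$, and the Lipschitz map $\nu$ sends them onto the unit sphere. By the area formula, $Q>0$ on a subset of them of positive measure.

The exponent in (b) is sharp for $\gamma<n$. On a strictly pseudoconvex domain let $\varphi(\zeta_t)=t^\gamma g(\zeta)$ with $g\ge0$. Comparison with $\min(g,m)$ shows that $s_k=O(k^{-\gamma/n})$ forces $g\in L^{n/\gamma}$.

Theorem 2 extends Hörmander's boundary asymptotics [H] in an almost everywhere form. It is an analogue for domains of Berman's theorem [Bm] on Bergman kernels and contact sets for line bundles.

I do not know whether $(*)$ can be dropped when $\alpha=0$ and $\Omega$ is not pseudoconvex.

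### Method and notation

We rescale at almost every boundary point and use Szegő's method of moments. The main difficulty is to construct holomorphic functions concentrated near a point that is only a density point of $E$. This is done in Section 4 with a plurisubharmonic (psh) function built from the envelope of holomorphy.

Write $N(s;T)=\#\{k:s_k(T)>s\}$. For self-adjoint $T$, let $N_\pm(s;T)$ count the eigenvalues of $\pm T$ above $s$. We use the Ky Fan inequalities
$$N(s+s';A+B)\le N(s;A)+N(s';B),\qquad N_\pm(s+s';A+B)\le N_\pm(s;A)+N(s';B). \tag{3}$$
Lebesgue measure of a set $W$ is written $|W|$.

## 2. A counting estimate

The map $(\zeta,t)\mapsto\zeta_t$ parametrises a collar of $\partial\Omega$ in a bi-Lipschitz way. There $\delta(\zeta_t)=t$ and $dV=(1+O(t))\,d\sigma\,dt$. In adapted coordinates, uniformly in $\zeta$, we have $|\nabla q|\le C|(z',x_n)|$, and the signed distance to the boundary is
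$$\tilde\delta(z)=(y_n-q(z',x_n))(1+O(|z|)). \tag{4}$$

Let $\Pi(\zeta,t)$ be the polydisc in these coordinates with centre $\zeta_t$ and radii $c_0\sqrt t,\dots,c_0\sqrt t,c_0t$. For small fixed $c_0,t_0$ and all $t\le t_0$, (4) shows that $\Pi(\zeta,t)\subset\Omega$ and that $t/2\le\delta\le2t$ on it. The mean value inequality gives
$$\|K_z\|^2\le C\delta(z)^{-n-1-\alpha}. \tag{5}$$

Using the Hermitian inner product, put
$$d(\zeta,\xi)=|\xi-\zeta|^2+|\langle\xi-\zeta,\nu(\zeta)\rangle|+|\langle\xi-\zeta,\nu(\xi)\rangle| .$$
Since $\nu$ is Lipschitz, $d$ is a quasi-metric on $\partial\Omega$. In adapted coordinates, $d(\zeta,\xi)\asymp|\xi'|^2+|\operatorname{Re}\xi_n|$ near $\zeta$. So its balls $\beta(\zeta,t)$ have measure $\asymp t^n$ for $t\le1$. The Lebesgue density theorem and the Hardy–Littlewood maximal theorem therefore hold for these balls [St, Ch. I].

Fix a small $\varepsilon_0>0$ and put $t_j=(1-\varepsilon_0)^jt_0$. For each $j\geq0$ choose a maximal $\varepsilon_0t_j$-separated subset of $(\partial\Omega,d)$. To each of its $O(t_j^{-n})$ points $\zeta$ attach
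$$\beta_W=\beta(\zeta,\varepsilon_0t_j),\qquad W=\{\xi_t:\xi\in\beta_W,\ t_{j+1}\le t\le t_j\},\qquad \Pi_W=\Pi(\zeta,t_j),\qquad t_W=t_j .$$
We call the sets $W$ *collar cells*. The identity
$$\xi_t-\zeta_{t_j}=(\xi-\zeta)+t(\nu(\xi)-\nu(\zeta))+(t-t_j)\nu(\zeta)$$
has two consequences.

- If $\xi_t\in W$, this vector has length $O(\sqrt{\varepsilon_0t_j})$ and last coordinate $O(\sqrt{\varepsilon_0}\,t_j)$. So for small $\varepsilon_0$, $W$ lies in the concentric polydisc $\frac12\Pi_W$.
- If $\xi_t\in\Pi_W$, then $t\asymp t_j$ and $d(\zeta,\xi)\le Ct_j$. So the $\Pi_W$ have bounded overlap.

Finally, cover $\{\delta\ge t_0\}$ by finitely many *central cells* $W=\frac12\Pi_W$, where the $\Pi_W\Subset\Omega$ are polydiscs.

The next lemma follows the piecewise polynomial approximation idea of Birman and Solomyak. Compare also [Lu, EE].

**Lemma 4.** *Let $a_W=|W|^{-1}\int_W|\varphi|\,dV$. If $a_W\to0$, then $T_\varphi$ is compact and*
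$$N(s;T_\varphi)\le C\sum_W\log_+^n(Ca_W/s). \tag{6}$$

*Proof.* Suppose that all derivatives of $f$ of order less than $m$ vanish at the centre of $\Pi_W$. The Schwarz lemma on $\frac34\Pi_W$ and the mean value inequality give
$$\sup_W|f|^2\le C(2/3)^{2m}|\Pi_W|^{-1}\int_{\Pi_W}|f|^2dV .$$
Hence
$$\int_W|\varphi||f|^2\delta^\alpha dV\le Ca_W2^{-m}\int_{\Pi_W}|f|^2\delta^\alpha dV .$$
Taking $m=0$ and summing shows that $T_{|\varphi|}$ is bounded.

Now take $m=m_W=\lceil\log_2^+(C'a_W/s)\rceil$ with $C'$ large. Summing gives $\langle T_{|\varphi|}f,f\rangle\le s\|f\|^2$ on a closed subspace of codimension at most $\sum_Wm_W^n$. This proves the lemma for $|\varphi|$.

Let $J:A^2_\alpha\to L^2(|\varphi|\delta^\alpha dV)$ be the restriction map. Then $T_{|\varphi|}=J^*J$ and $T_\varphi=J^*(\operatorname{sgn}\varphi)J$. Therefore $N(s;T_\varphi)\le2N(\sqrt s;J)=2N(s;T_{|\varphi|})$. ∎

**Corollary 5.** *Let $\gamma>0$, $p=n/\gamma$ and $\varphi\in L^1_{\rm loc}(\Omega)$. Put $\varphi^*(\zeta)=\sup\{t_W^{-\gamma}a_W:\zeta\in\beta_W\}$, the supremum being over collar cells. If $\varphi^*\in L^p(\sigma)$, then $T_\varphi$ is compact and*
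$$\limsup_{s\to0}s^pN(s;T_\varphi)\le C\int(\varphi^*)^p\,d\sigma .$$

*Proof.* The central cells contribute $O(\log^n(1/s))$ to the sum in (6). For fixed $j$, the balls $\beta_W$ have bounded overlap and measure $\asymp t_j^n$. So the collar cells contribute at most
$$C\int\sum_jt_j^{-n}\log_+^n\big(Ct_j^\gamma\varphi^*(\zeta)/s\big)\,d\sigma(\zeta)\le Cs^{-p}\int(\varphi^*)^pd\sigma .$$
Finiteness for every $s$ also shows that $a_W\to0$. ∎

## 3. Rescaling at a boundary point

Fix a point $\zeta$ at which (2) holds, and use adapted coordinates. Put
$$\Lambda_hw=(\sqrt h\,w',hw_n),\qquad\Omega_h=\Lambda_h^{-1}\Omega,\qquad\rho_h=h^{-1}\tilde\delta\circ\Lambda_h .$$
By (2) and (4), as $h\to0$,
$$\rho_h(w)\to\rho(w):=\operatorname{Im}w_n-H(w')-\operatorname{Re}S(w')$$
locally uniformly on $\mathbb C^n$. Let $U=\{\rho>0\}$ and $e_t=(0,it)$. The shear $\Phi_0(w)=(w',w_n-iS(w'))$ preserves volume, fixes $e_t$, and turns $\rho$ into $\operatorname{Im}w_n-H(w')$.

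Extending functions by zero, define an isometry $\mathcal U_h:L^2(\Omega,\delta^\alpha dV)\to L^2(\mathbb C^n)$ by
$$\mathcal U_hf=h^{(n+1)/2}(\delta^{\alpha/2}f)\circ\Lambda_h .$$
Consider the closed subspaces
$$\mathcal H_h=\mathcal U_hA^2_\alpha=\{\mathbf 1_{\Omega_h}\rho_h^{\alpha/2}F\in L^2:F\in\mathcal O(\Omega_h)\},\qquad \mathcal H=\{\mathbf 1_U\rho^{\alpha/2}F\in L^2:F\in\mathcal O(U)\}.$$
Let $P_h$ and $P$ be the orthogonal projections onto them.

The vector $\mathbf k_{h,t}=h^{(n+1+\alpha)/2}\mathcal U_hK_{\zeta_{ht}}$ represents the functional $\rho_h^{\alpha/2}F\mapsto F(e_t)$ on $\mathcal H_h$. Let $\mathbf k_t$ represent the corresponding functional on $\mathcal H$.

**Proposition 6.** *Assume $(*)$. For almost every $\zeta$ and all $t>0$, the following hold as $h\to0$.*

*(i) If $\ell(\zeta)\mathbf 1_E(\zeta)=0$, then $\|\mathbf k_{h,t}\|\to0$.*

*(ii) If $\ell(\zeta)\mathbf 1_E(\zeta)>0$, then $P_h\to P$ strongly and $\mathbf k_{h,t}\to\mathbf k_t$ in norm.*

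*Proof.* By Montel's theorem and the convergence $\rho_h\to\rho$, every weak limit of a bounded sequence of elements of $\mathcal H_{h_j}$, $h_j\to0$, belongs to $\mathcal H$. If $D\Subset U$ is a ball centred at $e_t$, the mean value property gives
$$\mathbf k_{h,t}=P_h\big(\rho_h^{-\alpha/2}\mathbf 1_D/|D|\big),\qquad \mathbf k_t=P\big(\rho^{-\alpha/2}\mathbf 1_D/|D|\big). \tag{7}$$

(i) If $\zeta\notin E$, each $f\in A^2_\alpha$ is bounded along the normal at $\zeta$. By the uniform boundedness principle, so is $\|K_{\zeta_t}\|$. Hence $\|\mathbf k_{h,t}\|\to0$.

Suppose instead that $H$ has an eigenvalue $\le0$. After the shear and diagonalisation of $H$, the set $\{\rho>t/2\}$ contains polydiscs of arbitrarily large volume centred at $e_t$. Hence $\mathbf k_t=0$. By (7), the vectors $\mathbf k_{h,t}$ are bounded. If they converge weakly to $v$ along a sequence, then $v\in\mathcal H$, and (7) gives $\|\mathbf k_{h,t}\|^2\to\langle v,\mathbf k_t\rangle=0$ along that sequence. This proves (i).

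(ii) In Section 4 we prove, for almost every such $\zeta$, that
$$\operatorname{dist}(v,\mathcal H_h)\to0\quad\text{for every }v\in\mathcal H. \tag{8}$$
Thus $P_hv\to v$ for $v\in\mathcal H$. If $v\perp\mathcal H$, then $\|P_hv\|^2=\langle P_hv,v\rangle\to0$, because weak limits of $P_hv$ lie in $\mathcal H$. So $P_h\to P$ strongly, and (7) gives $\mathbf k_{h,t}\to\mathbf k_t$. ∎

### The model operators

Let $H>0$. For a bounded function $b$ on $(0,\infty)$ put
$$\hat b(\lambda)=\frac{\lambda^{\alpha+1}}{\Gamma(\alpha+1)}\int_0^\infty b(t)e^{-\lambda t}t^\alpha dt .$$
The operators $Pb(\rho)P$ are diagonalised by a Fourier transform; see [QV]. We recall the computation in order to fix the constants.

After the shear, the Paley–Wiener theorem represents the holomorphic functions in $L^2(U,\rho^\alpha dV)$ as $F(w)=\int_0^\infty e^{i\lambda w_n/2}F_\lambda(w')\,d\lambda$, with $F_\lambda$ entire. Plancherel's theorem in $\operatorname{Re}w_n$ gives
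$$\int_Ub(\rho)|F|^2\rho^\alpha dV=4\pi\Gamma(\alpha+1)\int_0^\infty\hat b(\lambda)\lambda^{-\alpha-1}\int_{\mathbb C^{n-1}}|F_\lambda|^2e^{-\lambda H}dV\,d\lambda .$$
So $Pb(\rho)P$ multiplies $F_\lambda$ by $\hat b(\lambda)$.

Since $\int e^{-\lambda H}dV=(\pi/\lambda)^{n-1}/\ell$, the vector $\mathbf k_t$ corresponds to the constant functions
$$F_\lambda=\frac{\ell\,\lambda^{n+\alpha}e^{-\lambda t/2}}{4\pi^n\Gamma(\alpha+1)} .$$
Hence, if $A$ is multiplication by a bounded function $m(\lambda)$,
$$\langle A\mathbf k_t,\mathbf k_t\rangle=\frac{\ell}{4\pi^n\Gamma(\alpha+1)}\int_0^\infty m(\lambda)\lambda^{n+\alpha}e^{-\lambda t}d\lambda . \tag{9}$$
Theorem 2 follows from Proposition 6 and (9) with $m=1$ and $t=1$.

## 4. Proof of the approximation property (8)

Let $X$ be the envelope of holomorphy of $\Omega$ [JP]. It is a Stein manifold containing $\Omega$ as an open subset, and every $f\in\mathcal O(\Omega)$ extends to it. It carries a local biholomorphism $\mathrm{pr}:X\to\mathbb C^n$ that is the identity on $\Omega$. The map $\mathrm{pr}$ is bounded, because extensions take no new values. We need the following fact:
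$$\text{if }x\text{ lies in the closure of }\Omega\text{ in }X,\text{ then }\mathrm{pr}(x)\notin E. \tag{10}$$

To see this, suppose $\mathrm{pr}(x)\in\partial\Omega$. Take a small ball $B$ about $\mathrm{pr}(x)$ such that $\Omega\cap B$ is connected and the local inverse of $\mathrm{pr}$ through $x$ is defined on $B$. This inverse agrees with the inclusion $\Omega\subset X$ at some point of $\Omega\cap B$, hence on all of $\Omega\cap B$. So every $f\in\mathcal O(\Omega)$ extends from $\Omega\cap B$ to $B$.

We use four known theorems.

- **Oka** (see [JP, Ch. 2]). On a Stein Riemann domain, minus the logarithm of the boundary distance in a fixed complex direction is psh.
- **Berndtsson** [Be, Thm 1.1]. If $\mathcal D\subset\mathbb C^k\times\mathbb C^n$ is a pseudoconvex domain with fibres $\mathcal D_x$, then the logarithm of the Bergman kernel of $\mathcal D_x$ at $(v,v)$ is psh in $(x,v)$, or identically $-\infty$.
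- **Demailly–Kollár** [DK, Thm 0.2]. Let psh functions $u_j$ converge to a psh function $u$ in $L^1_{\rm loc}$, and let $e^{-c'u}$ be integrable near a compact set. Then for $0<c<c'$, $e^{-cu_j}\to e^{-cu}$ in $L^1$ near that set.
- **Hörmander–Demailly** [H; D, Thm 5.1]. Let $\phi$ be psh on $X$. Let $\eta$ be a smooth $\bar\partial$-closed $(0,1)$-form supported in an open set where $\phi$ is smooth and strictly psh. If the right side below is finite, then $\bar\partial u=\eta$ has a solution with
$$\int_X|u|^2e^{-\phi}dV\le C_n\int_X|\eta|^2_{i\partial\bar\partial\phi}\,e^{-\phi}dV. \tag{11}$$

Throughout this section, $\zeta\in E$ satisfies (2) with $H>0$.

### 4.1. A psh function on the envelope

For $x\in X$ and $v\in\mathbb C^n$, let $r(x,v)$ be the supremum of the radii $r$ for which the map $\lambda\mapsto\mathrm{pr}(x)+\lambda v$, $|\lambda|<r$, lifts to $X$ with $0\mapsto x$.

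The function $-\log r$ is psh on $X\times\mathbb C^n$. Indeed, regard $X\times\mathbb C^n\times\mathbb C$ as a Riemann domain via $(y,v,\lambda)\mapsto(\mathrm{pr}(y)-\lambda v,v,\lambda)$. Then $r(x,v)$ is the boundary distance at $(x,v,0)$ in the last coordinate direction, and Oka's theorem applies.

Put
$$I_x=\{v:r(x,v)>1\},\qquad\Psi(x)=-\log|I_x| .$$
Each $I_x$ is a bounded balanced domain, so its Bergman kernel at $(0,0)$ is $1/|I_x|$. Over a coordinate ball of $X$, the set $\{(x,v):-\log r(x,v)<0\}$ is pseudoconvex. By Berndtsson's theorem, $\Psi$ is psh on $X$. Błocki and Zwonek [BZ] use the same argument for the volume of the Azukawa indicatrix.

Use $\Lambda_h^{-1}\circ\mathrm{pr}$ as local coordinates on $X$, so that $\Omega\subset X$ is identified with $\Omega_h$. Put
$$\psi_h=\frac{\Psi}{n+1}+\log h .$$

**Lemma 7.** *Suppose that $\sigma(\beta(\zeta,t)\setminus E)=o(t^n)$ as $t\to0$. There is a constant $C_0$ with the following properties.*

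*(i) $\psi_h\le-\log\rho_h+C_0$ on $\Omega_h$ for all $h$.*

*(ii) For each compact subset of $U$, we have $|\psi_h+\log\rho|\le C_0$ on it for all sufficiently small $h$.*

It is essential that $C_0$ does not depend on the compact set.

*Proof.* For $x=\xi_t$ with $t\le t_0$, the set $I_x$ contains $\Pi(\xi,t)-x$. Hence $|I_x|\ge c\,\delta(x)^{n+1}$ on $\Omega$. This gives (i) and the upper bound in (ii).

For the lower bound, let $h_j\to0$ and $w_j\to w\in U$. Put $I_j=\Lambda_{h_j}^{-1}I_{\Lambda_{h_j}w_j}$, so that $|I_j|=e^{-(n+1)\psi_{h_j}(w_j)}$. By compactness it suffices to prove
$$\limsup_j|I_j|\le C\rho(w)^{n+1}, \tag{12}$$
with $C$ depending only on $Q$.

*Step 1: a comparison set.* Let
$$Z=\{v:\rho(w+i^kv)\ge0\text{ for }k=0,1,2,3\}.$$
We can write $\rho(w+v)=\rho(w)+\operatorname{Im}l(v)-Q(v',0)$, where $l(v)$ is $v_n$ plus a complex linear form in $v'$. For $v\in Z$, adding the four inequalities gives $H(v')\le\rho(w)$. The individual inequalities then give $|l(v)|\le C\rho(w)$. So $Z$ is compact and $|Z|\le C\rho(w)^{n+1}$.

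*Step 2: $|(I_j\setminus Z)\cap\{|v|\le M\}|\to0$ for each $M$.* Since $iI_j=I_j$, it suffices to show that $|I_j\cap Y|\to0$ for each compact $Y\subset\{v:\rho(w+v)<0\}$.

For large $j$ and $v\in Y$, the segment from $w_j$ to $w_j+v$ leaves $\Omega_{h_j}$. Its first exit point lies in a fixed ball $B_*$, at distance at least $c>0$ from $w_j$. If $v\in I_j$, the whole segment lifts to $X$. By (10), the exit point then belongs to
$$\Sigma_j=B_*\cap\Lambda_{h_j}^{-1}(\partial\Omega\setminus E).$$

Inside $B_*$, the boundary $\partial\Omega_h$ is the graph of $h^{-1}q(\sqrt h\,w',h\operatorname{Re}w_n)$. These functions are uniformly Lipschitz on bounded sets. Therefore
$$\operatorname{area}(\Sigma_j)\le Ch_j^{-n}\sigma\big(\beta(\zeta,Ch_j)\setminus E\big)\to0 .$$
Radial projection from $w_j$ is uniformly Lipschitz at distance at least $c$ from $w_j$. So the directions of the vectors in $I_j\cap Y$ form a set of spherical measure $o(1)$. As $Y$ is bounded, $|I_j\cap Y|\to0$.

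*Step 3: no volume escapes to infinity.* We have $I_j=\{u_j<0\}$, where
$$u_j(v)=-\log r(\Lambda_{h_j}w_j,\Lambda_{h_j}v).$$
These functions are psh and satisfy $u_j(\lambda v)=u_j(v)+\log|\lambda|$. For large $j$ the sets $I_j$ contain a fixed ball about $0$, so the $u_j$ are locally uniformly bounded above. By Step 2, no subsequence tends to $-\infty$ locally uniformly.

In proving (12) we may therefore assume that $u_j\to u$ in $L^1_{\rm loc}$, with $u$ psh. By Step 2, $u\ge0$ almost everywhere outside $Z$. Apply the Demailly–Kollár theorem on a closed spherical shell disjoint from $Z$. By homogeneity,
$$\limsup_j\int_{|v|=1}e^{-4nu_j}<\infty .$$
In polar coordinates this gives, for large $j$,
$$|I_j\cap\{|v|>M\}|\le\frac1{2n}\int_{\{|v|=1,\ e^{-u_j}>M\}}e^{-2nu_j}\le C'M^{-2n}.$$
Combining this with Step 2 and letting $M\to\infty$, we get $\limsup|I_j|\le|Z|$. This proves (12). ∎

### 4.2. The case $\alpha>0$

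Almost every $\zeta\in E$ is a density point of $E$, so we may use Lemma 7.

The domain $U$ is biholomorphic to the unit ball by the shear and a Cayley transform. Let $\tau$ be the pullback of $-\log(1-|z|^2)$, namely
$$\tau=\log\frac{|w_n-iS(w')+i|^2}{4\rho}.$$
It is an exhaustion function of $U$, and
$$\Theta:=i\partial\bar\partial\tau=i\partial\bar\partial(-\log\rho)>0,\qquad i\partial\tau\wedge\bar\partial\tau\le\Theta .$$

Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\chi_R=\chi(\tau/R)$ for $R\ge1$. Then
$$|\bar\partial\chi_R|_\Theta\le C/R,\qquad \pm i\partial\bar\partial\chi_R\le(C/R)\Theta .$$
So for large $R$ the function
$$v_R=-\log\rho+(C_0+1)(2\chi_{2R}-1)$$
is psh on $U$.

Fix such an $R$ and let $h$ be small. By Lemma 7(ii), $v_R>\psi_h$ on a neighbourhood of $\{\tau\le2R\}$, and $v_R<\psi_h$ on $\{4R\le\tau\le5R\}$. Define $\tilde\psi=\max(\psi_h,v_R)$ on $\{\tau<5R\}\subset\Omega_h$, and $\tilde\psi=\psi_h$ on the rest of $X$. Then:

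- $\tilde\psi$ is psh on $X$;
- $\tilde\psi=-\log\rho+C_0+1$ near $\operatorname{supp}\chi_R$;
- $\tilde\psi\le-\log\rho_h+C_0+2$ on $\Omega_h$.

Let $v=\rho^{\alpha/2}F\in\mathcal H$. Apply (11) with $\phi=\alpha\tilde\psi$ and $\eta=F\bar\partial\chi_R$. The solution satisfies
$$\int_{\Omega_h}|u|^2\rho_h^\alpha dV\le\frac{C}{\alpha R^2}\|v\|^2,$$
with $C$ independent of $h$ and $R$. The function $\chi_RF-u$ is holomorphic on $\Omega_h$. Hence
$$\limsup_{h\to0}\operatorname{dist}(v,\mathcal H_h)\le\|(1-\chi_R)v\|+\frac{C\|v\|}{\sqrt\alpha\,R}.$$
Letting $R\to\infty$ proves (8).

### 4.3. The case $\alpha=0$

By $(*)$ we may assume $\zeta\in E^\circ$. We adapt Hörmander's localisation argument [H].

Let $U^\varepsilon=\{\operatorname{Im}w_n>(1-\varepsilon)H(w')\}$, so that $\Phi_0(U)=U^0$. The Bergman kernel of $U^0$ at a point $a$ is a multiple of $(w_n-\bar a_n-2iH(w',a'))^{-n-1}$. For small $\varepsilon$ this is also a multiple of the kernel of $U^\varepsilon$ at $(a'/(1-\varepsilon),a_n)$. Kernels span a dense subspace. So it suffices to prove (8) for
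$$v=\mathbf 1_U\,F\circ\Phi_0,\qquad F\in\mathcal O(U^\varepsilon)\cap L^2(U^\varepsilon),\quad0<\varepsilon<1 .$$

Put $\Phi(z)=(z',z_n-iS(z')+iAz_n^2)$ with $A>0$. The function $y-Ay^2$ increases near $0$. So for $z\in\Omega$ near $0$, (2) gives
$$\operatorname{Im}\Phi_n(z)>q-Aq^2+Ax_n^2-\operatorname{Re}S\ge H(z')-C|z'||x_n|+(A-C)x_n^2-o(|z'|^2+x_n^2).$$
Choose $A$ large, and then a small ball $B$ about $0$, so that
$$\Phi(\Omega\cap B)\subset U^\varepsilon,\qquad B\cap\partial\Omega\subset E,\qquad A|z_n|\le\tfrac14\ \text{ on }B .$$
Since $U^\varepsilon$ is invariant under $\Lambda_h$, the function $f_h=h^{-(n+1)/2}F\circ\Lambda_h^{-1}\circ\Phi$ is holomorphic on $\Omega\cap B$.

The maps $\Phi_h=\Lambda_h^{-1}\Phi\Lambda_h$ are given by $\Phi_h(w)=\Phi_0(w)+(0,iAhw_n^2)$. On $\Lambda_h^{-1}B$ they are injective, with Jacobians bounded below uniformly in $h$. So the operators $G\mapsto\mathbf 1_{\Lambda_h^{-1}B}\,G\circ\Phi_h$ are uniformly bounded on $L^2(\mathbb C^n)$. They converge strongly to $G\mapsto G\circ\Phi_0$: for $G\in C_c$ this follows by dominated convergence, since the supports stay bounded. Also $\mathbf 1_{\Omega_h}\to\mathbf 1_U$ almost everywhere. Taking $G=\mathbf 1_{U^\varepsilon}F$, we obtain
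$$\mathcal U_h(\mathbf 1_{\Omega\cap B}f_h)\to v\quad\text{in }L^2(\mathbb C^n).$$
In particular, the $L^2$ norm of $f_h$ outside any fixed neighbourhood of $0$ tends to zero.

Take $\chi\in C_c^\infty(B)$ equal to $1$ near $0$. By (10), $\Omega\cap\operatorname{supp}\chi$ is closed in $X$. So $\chi f_h$ extends by zero to a smooth function on $X$, and $\|\bar\partial(\chi f_h)\|_{L^2(X)}\to0$.

Apply (11) in the original coordinates with the bounded weight $\phi=|\mathrm{pr}|^2$. This gives $u_h$ such that $\chi f_h-u_h$ is holomorphic and $\|u_h\|_{L^2(X)}\to0$. Then $\mathcal U_h(\chi f_h-u_h)\to v$, which proves (8).

The proofs of Proposition 6 and Theorem 2 are complete. ∎

## 5. Proof of Theorem 1

### 5.1. A Szegő theorem in a boundary layer

A *layer family* is a uniformly bounded family of measurable functions $a_h(\zeta,t)$ with two properties: they vanish for $t$ outside a fixed compact interval in $(0,\infty)$, and they converge in $L^1(d\sigma\,dt)$ to a limit $a$ as $h\to0$.

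Let $T_h[a_h]$ be the Toeplitz operator with symbol $\zeta_t\mapsto a_h(\zeta,t/h)$. Let $\hat a(\zeta,\lambda)$ be the transform of Section 3 in the variable $t$. On $\partial\Omega\times(0,\infty)$ put
$$d\mathfrak m=d\mu(\zeta)\,n\lambda^{n-1}d\lambda .$$

**Proposition 8.** *Let $a^1_h,\dots,a^m_h$ be layer families, $m\geq1$. Put $A_h=T_h[a_h^1]\cdots T_h[a^m_h]$ and $\hat A=\hat a^1\cdots\hat a^m$. Then*
$$\lim_{h\to0}h^n\operatorname{Tr}A_h=\int\hat A\,d\mathfrak m, \tag{13}$$
*and for every $s>0$,*
$$\mathfrak m\{|\hat A|>s\}\le\liminf_{h\to0}h^nN(s;A_h)\le\limsup_{h\to0}h^nN(s;A_h)\le\mathfrak m\{|\hat A|\ge s\}. \tag{14}$$
*If $m=1$ and $a_h^1$ is real, then (14) also holds with $N_\pm$ and $\pm\hat A$ in place of $N$ and $|\hat A|$.*

*Proof.* For a bounded compactly supported symbol $b$ and a bounded operator $A'$,
$$\operatorname{Tr}(T_bA')=\int_\Omega b(z)\langle A'K_z,K_z\rangle\,\delta^\alpha dV. \tag{15}$$
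Let $a$ be supported in a fixed compact $t$-interval. By (5) and (15), $h^n\|T_h[a]\|_{\rm tr}\le C\|a\|_{L^1}$. Directly from the definition, $\|\hat a\|_{L^1(\mathfrak m)}\le C\|a\|_{L^1}$. Moreover $\|T_h[a]\|$ and $\|\hat a\|_\infty$ are at most $\|a\|_\infty$. So it suffices to prove (13) when $a^j_h=a^j$ is continuous and independent of $h$.

Let $A'_h$ be the product of the last $m-1$ factors. Substituting $z=\zeta_{ht}$ in (15) gives
$$h^n\operatorname{Tr}A_h=\iint a^1(\zeta,t)\,h^{n+1+\alpha}\langle A_h'K_{\zeta_{ht}},K_{\zeta_{ht}}\rangle\,t^\alpha(1+O(h))\,dt\,d\sigma .$$
The integrand is uniformly bounded by (5). By Proposition 6(i), it tends to zero at almost every $\zeta$ with $\ell\mathbf 1_E=0$.

At almost every other $\zeta$, conjugate by $\mathcal U_h$. Then $T_h[a^j]$ becomes $P_hb^j_hP_h$, where the functions $b_h^j$ converge boundedly and almost everywhere to $\mathbf 1_U\,a^j(\zeta,\rho)$. By Proposition 6(ii), these operators converge strongly to $Pa^j(\zeta,\rho)P$, and $\mathbf k_{h,t}\to\mathbf k_t$. So by (9),
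$$h^{n+1+\alpha}\langle A_h'K_{\zeta_{ht}},K_{\zeta_{ht}}\rangle\to\frac{\ell(\zeta)}{4\pi^n\Gamma(\alpha+1)}\int_0^\infty\hat a^2\cdots\hat a^m\,\lambda^{n+\alpha}e^{-\lambda t}d\lambda .$$
Dominated convergence and integration in $t$ give (13).

Apply (13) to the powers of $A_h^*A_h$. The measures with mass $h^ns_k(A_h)^2$ at the points $s_k(A_h)^2$ have a common compact support, and all their moments converge. By the Weierstrass theorem,
$$h^n\sum_kF(s_k(A_h))\to\int F(|\hat A|)\,d\mathfrak m$$
for every continuous $F$ vanishing near $0$. This implies (14). In the self-adjoint case, use the measures with mass $h^n\lambda_k^2$ at the eigenvalues $\lambda_k$ of $A_h$. ∎

### 5.2. Splitting the symbol in cases (a) and (c)

In these cases $T_\varphi$ is compact by Lemma 4. For $R\ge2$ write
$$T_\varphi/\omega(h)=A^{\rm near}+A^{\rm mid}+A^{\rm far},$$
by restricting the symbol to $\{\delta<h/R\}$, $\{h/R\le\delta\le Rh\}$ and $\{\delta>Rh\}$.

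Potter's bounds [BGT, Thm 1.5.6] give $\omega(t)\le C(t/h)^{\gamma+1}\omega(h)$ for $h\le t\le\operatorname{diam}\Omega$. By Lemma 4, for each $\varepsilon>0$,
$$\limsup_{h\to0}h^nN(\varepsilon;A^{\rm far})\le C\limsup_{h\to0}\sum_{t_j\ge Rh}\Big(\frac h{t_j}\Big)^n\log_+^n\Big(\frac C\varepsilon\Big(\frac{t_j}h\Big)^{\gamma+1}\Big)\le C_\varepsilon\frac{\log^nR}{R^n}. \tag{16}$$

The functions $\mathbf 1_{[1/R,R]}(t)\varphi(\zeta_{ht})/\omega(h)$ are uniformly bounded. By convergence in measure, they form a layer family with limit $\mathbf 1_{[1/R,R]}(t)t^\gamma g(\zeta)$. So Proposition 8 applies to $A^{\rm mid}$. The transform of the limit is $g(\zeta)\kappa_R(\lambda)$, where
$$0\le\kappa_R(\lambda)\uparrow c_\gamma\lambda^{-\gamma}\quad(R\to\infty),\qquad c_\gamma=\frac{\Gamma(\alpha+\gamma+1)}{\Gamma(\alpha+1)} .$$

### 5.3. Case (a)

Potter's bounds also give $\|A^{\rm near}\|\le CR^{-\gamma/2}$. Fix $0<2\varepsilon<s$. Use (3), (14) and (16), and let $R\to\infty$. This yields
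$$\liminf_{h\to0}h^nN(s\omega(h);T_\varphi)\ge\mathfrak m\{c_\gamma|g|\lambda^{-\gamma}>s+2\varepsilon\},$$
$$\limsup_{h\to0}h^nN(s\omega(h);T_\varphi)\le\mathfrak m\{c_\gamma|g|\lambda^{-\gamma}\ge s-2\varepsilon\}.$$
Integrate in $\lambda$ and let $\varepsilon\to0$. With $p=n/\gamma$, we get
$$\lim_{h\to0}h^nN(s\omega(h);T_\varphi)=\big(c_\gamma\|g\|_{L^p(\mu)}/s\big)^p. \tag{17}$$

Take $h=k^{-1/n}$. If $s>c_\gamma\|g\|_{L^p(\mu)}$, then $N(s\omega(h);T_\varphi)<k$ for large $k$, so $s_k\le s\omega(k^{-1/n})$. If $0<s<c_\gamma\|g\|_{L^p(\mu)}$, the reverse inequalities hold. This proves the formula for singular values. The same argument with $N_\pm$ proves it for eigenvalues.

### 5.4. Case (b)

We use the following standard consequence of (3). Suppose that $T=T^{(m)}+R^{(m)}$, where
$$\lim_{s\to0}s^pN(s;T^{(m)})=L_m,\qquad L_m\to L_\infty,\qquad\lim_{m\to\infty}\limsup_{s\to0}s^pN(s;R^{(m)})=0. \tag{18}$$
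Then $s^pN(s;T)\to L_\infty$. Indeed, by (3), $N(s;T)$ lies between the two numbers $N((1\pm\varepsilon)s;T^{(m)})\mp N(\varepsilon s;R^{(m)})$. Let $s\to0$, then $m\to\infty$, then $\varepsilon\to0$. The same holds for $N_\pm$.

Let $\varphi_m(\zeta_t)=\varphi(\zeta_t)$ if $t\le t_0$ and $G(\zeta)\le m$, and let $\varphi_m=0$ elsewhere. Case (a) applies to $\varphi_m$, so (17) holds for it with $g\mathbf 1_{\{G\le m\}}$ in place of $g$.

Let $\mathcal M$ be the uncentred maximal operator for the balls $\beta$. Then
$$(\varphi-\varphi_m)^*\le C\mathcal M(G\mathbf 1_{\{G>m\}}).$$
The right side tends to zero in measure by the weak $(1,1)$ inequality, and it is dominated by $C\mathcal MG$. Each of the three assumptions on $G$ gives $\mathcal MG\in L^p(\sigma)$. So Corollary 5 and dominated convergence give (18), with $L_\infty=c_\gamma^p\int|g|^pd\mu$. This proves (17) for $\varphi$, and likewise its version for $N_\pm$.

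### 5.5. Case (c)

Put $M=\|g\|_{L^\infty(\mu)}$. For fixed $R$, monotonicity and slow variation of $\omega$ give $\|A^{\rm near}+A^{\rm mid}\|\le M+o(1)$. By (3) and (16),
$$h^nN(s\omega(h);T_\varphi)\to0\qquad\text{for }s>M .$$

Now let $0<s<s+2\varepsilon<M$. Put $B_R=T_h[\mathbf 1_{[1/R,R]}]$. This is a positive contraction, and the transform of $\mathbf 1_{[1/R,R]}$ is $\kappa_R$, which increases to $1$. For $r\geq2$, (3) gives
$$N(s\omega(h);T_\varphi)\ge N(s\omega(h);T_\varphi B_r)\ge N(s+2\varepsilon;A^{\rm mid}B_r)-N(\varepsilon;A^{\rm near}B_r)-N(\varepsilon;A^{\rm far}).$$
We have
$$\|A^{\rm near}f\|^2\le C\int_{\{\delta<h/R\}}|f|^2\delta^\alpha dV\le C\langle(1-B_R)f,f\rangle .$$
The Hilbert–Schmidt bound for $N$ and (13) therefore give
$$\limsup_{h\to0}h^nN(\varepsilon;A^{\rm near}B_r)\le C\varepsilon^{-2}\int\kappa_r^2(1-\kappa_R)\,d\mathfrak m .$$
This tends to zero as $R\to\infty$. By (14) and (16),
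$$\liminf_{h\to0}h^nN(s\omega(h);T_\varphi)\ge\mathfrak m\{|g|\kappa_r>s+2\varepsilon\}.$$
The right side tends to infinity as $r\to\infty$. Taking $h=k^{-1/n}$, we conclude that $s_k/\omega(k^{-1/n})\to M$. Theorem 1 is proved. ∎

## 6. Proof of Theorem 3

We use standard facts on conformal maps [Po]. The unitary map $u\mapsto(u\circ f)f'$ takes $T_\varphi$ on $\Omega$ to $T_{\varphi\circ f}$ on $\mathbb D$. Koebe's estimates state that
$$\tfrac14(1-|z|^2)|f'(z)|\le\delta(f(z))\le(1-|z|^2)|f'(z)|. \tag{19}$$

**The case $L<\infty$.** Here $f'\in H^1$, so $f$ is continuous on $\overline{\mathbb D}$. The nontangential maximal function $F$ of $f'$ is integrable, and $f'$ has a nonzero nontangential limit at almost every $\zeta$. At such a point,
$$\delta(f(r\zeta))/(1-r)\to|f'(\zeta)| .$$
The upper bound follows from $\delta(f(r\zeta))\le|f(\zeta)-f(r\zeta)|$. For the lower bound, fix $\kappa<1$. On the disc with centre $r\zeta$ and radius $\kappa(1-r)$ we have $f'=f'(\zeta)+o(1)$. By Rouché's theorem, its image contains a disc about $f(r\zeta)$ of radius $\kappa(1-r)(|f'(\zeta)|-o(1))$.

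Put $\psi=(a\delta^\gamma)\circ f$ and $\psi_m=\psi\mathbf 1_{\{|f'|<m\}}$. Let $m\to\infty$ through values for which $\{|f'|=m\}$ is a null subset of the circle. By (19), Theorem 1(a) applies to $\psi_m$ on the disc, with
$$g=(a\circ f)|f'|^\gamma\mathbf 1_{\{|f'|<m\}} .$$
If $\zeta\in\beta_W$, the cell $W$ lies in a Stolz angle at $\zeta$ of fixed aperture. Defining $F$ with this aperture, we get
$$(\psi-\psi_m)^*\le CF^\gamma\mathbf 1_{\{F>m\}} .$$
Corollary 5 with $p=1/\gamma$ now gives (18), and the formula follows.

**The case $L=\infty$.** The operator $T_{\delta^\gamma}$ is compact, because its symbol vanishes at the boundary. Take a square grid of mesh $h$. Let $z_1,\dots,z_J\in\Omega$ be the centres of squares that satisfy $2h\le\delta(z_j)<3h$. We claim that $hJ\to\infty$ as $h\to0$.

Consider the union of the closed squares whose centres lie in $\Omega$ and satisfy $\delta\ge2h$. Take the component of its interior containing $f(0)$, and fill in the holes. This gives a simply connected polygonal domain $G_h\subset\Omega$ whose boundary consists of at most $4J$ grid edges.

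The normalised Riemann map $f_h$ of $G_h$ traverses each edge at most twice. Hence $\int_0^{2\pi}|f_h'(re^{i\theta})|\,d\theta\le8hJ$ for all $r<1$. Every compact subset of $\Omega$ lies in $G_h$ for small $h$. So $f_h\to f$ locally uniformly, by Carathéodory's kernel theorem. Thus $\liminf8hJ\ge L=\infty$, as claimed.

Define an operator $B$ of rank at most $J$ by
$$\langle Bu,u\rangle=\frac{\pi h^2}4\sum_{j=1}^J|u(z_j)|^2 .$$
The discs of radius $h/2$ about the $z_j$ are disjoint, and $\delta\ge h$ on them. The mean value inequality gives $0\le B\le1$ and $T_{\delta^\gamma}\ge h^\gamma B$.

By (19), $\|K_z\|^2\ge(16\pi\delta(z)^2)^{-1}$. So $\operatorname{Tr}B\ge cJ$ with $c=1/576$. It follows that at least $cJ/2$ eigenvalues of $B$ exceed $c/2$. Therefore
$$h\,N(ch^\gamma/2;T_{\delta^\gamma})\ge chJ/2\to\infty,$$
which means that $k^\gamma s_k(T_{\delta^\gamma})\to\infty$. ∎
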